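# Exact self-averaging transition in the topological Anderson insulator with long-range correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su-Schrieffer-Heeger chains whose hopping disorder has power spectrum $k^{-\alpha}$ were recently found numerically to lose self-averaging, in what appeared to be a smooth crossover in $\alpha$. We solve this model in the thermodynamic limit and prove that the change is a sharp transition at $\alpha=1$. For $\alpha\le1$ the phase diagram is deterministic and independent of $\alpha$. For every finite $\alpha>1$, every mean hopping and every nonzero disorder strength, the Lyapunov exponent converges to an explicit nonconstant random variable. For generic couplings its relative variance sets in as $(\alpha-1)^3$, with an exact amplitude, and its fluctuations become non-Gaussian already at $\alpha=2/3$. We also obtain the exponential scale of each low-lying level. This shows that the non-self-averaging topological Anderson insulator is a macroscopic mixture of topological and trivial domains.

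*Introduction*—Disorder can turn a trivial insulator into a topological one [1]. In the Su-Schrieffer-Heeger (SSH) chain, this transition occurs at a zero of the zero-energy Lyapunov exponent [2], and it has been observed with cold atoms [3]. For independent disorder, one long sample represents the whole ensemble.

Zuo and Liu [4] studied the chain with the long-range correlated disorder of de Moura and Lyra [5]. Their simulations show that the relative variance of the Lyapunov exponent stays finite at $\alpha=1.5$ and $2.5$, and that the phase diagram depends on the sample. They describe a smooth crossover out of a Gaussian regime at $\alpha<1$, and a return of self-averaging at large $\alpha$. The value $\alpha=1$ is known to be special for this disorder when it is placed on the sites of an ordinary chain. The correlator changes character there [6,7], and Khan et al. found numerically that the spectral function stops self-averaging [8].

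Here we replace the numerical picture of Ref. [4] by theorems, and find that it needs revision. The crossover is a rounded transition, self-averaging does not return at any finite $\alpha$, and non-Gaussian statistics begin inside the self-averaging phase.

Our method adapts the Hermite expansion for long-memory Gaussian sequences [9] to random phases and a logarithmically singular observable. Beran and Ghosh showed that standardizing a Gaussian sequence removes the first two terms of that expansion [10], and the same mechanism acts here. Our spectral result is in the spirit of work on small singular values of bidiagonal matrices [11] and on bar codes of Witten Laplacians [12].

*The long-range correlated SSH chain*—The open chain with $N$ cells and unit inter-cell hopping is

$$H=\sum_{j=1}^{N}(t_1+W\varepsilon_j)\,c^\dagger_{j,B}c_{j,A}+\sum_{j=1}^{N-1}c^\dagger_{j+1,A}c_{j,B}+\mathrm{H.c.}\tag{1}$$

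We take $W>0$ and $\alpha\ge0$, and write $\tau=t_1/W$. With independent uniform phases $\phi_k$, the normalized disorder is

$$\varepsilon_j=\sum_{k=1}^{M}a_k\cos(k\theta_j+\phi_k),\qquad \frac{a_k^2}{2}=p_k=\eta\,k^{-\alpha},\qquad \eta^{-1}=\sum_{k=1}^Mk^{-\alpha}.\tag{2}$$

Here $\theta_j=2\pi j/N$ and $M=\lfloor (N-1)/2\rfloor$. Every sample has mean $0$ and variance $1$. For odd $N$ this is the model of Ref. [4]; for even $N$ we omit the single mode $k=N/2$.

The signed Lyapunov exponent, its modulus and the relative variance are

$$\Lambda_N=\frac1N\sum_{j=1}^N\ln|t_1+W\varepsilon_j|,\qquad\gamma=|\Lambda_N|,\qquad R_\gamma=\frac{\operatorname{Var}\gamma}{\langle\gamma\rangle^2}.\tag{3}$$

The topological quantum number is $\mathcal Q=1$ if $\Lambda_N<0$, and $\mathcal Q=0$ otherwise. Brackets denote the disorder average, and $\|F\|^2=\langle|F|^2\rangle$. We use the same phases for all $N$ and $\alpha$. For a standard Gaussian $Z$, set

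$$U(\tau)=\langle\ln|\tau+Z|\rangle=\int_0^\infty\big(\cos u-e^{-u^2/2}\cos u\tau\big)\frac{du}{u},\qquad\lambda=\ln W+U(\tau).\tag{4}$$

For $\alpha>1$, define

$$X(\theta)=\sqrt{\frac{2}{\zeta(\alpha)}}\sum_{k\ge1}\frac{\cos(k\theta+\phi_k)}{k^{\alpha/2}},\qquad \ln W_c=-\int_0^{2\pi}\ln|\tau+X(\theta)|\,\frac{d\theta}{2\pi}.\tag{5}$$

This series almost surely converges uniformly, by the Paley-Zygmund criterion $\sum_k a_k^2\ln^2k<\infty$ [13].

**Theorem 1 (threshold).** Fix any $t_1$ and $W>0$.

(a) If $\alpha\le1$, then $\Lambda_N\to\lambda$ in mean square. In particular, $R_\gamma\to0$ whenever $\lambda\neq0$.

(b) If $1<\alpha<\infty$, then $\Lambda_N\to\Lambda=\ln(W/W_c)$ in mean square. The support of the law of $\Lambda$ is an interval of positive length, and $R_\gamma$ has a strictly positive limit.

For $\alpha\le1$ the phase boundary is therefore $W=e^{-U(\tau)}$. For $\alpha>1$, each sample has one transition on each ray of fixed $\tau$, at the random point $W_c$. For all but countably many $W$ on the ray, $\langle\mathcal Q\rangle\to\Pr(W_c>W)$. The averaged boundary is thus smeared in every direction of the phase diagram.

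The fluctuations are controlled by

$$\kappa=U'''(\tau)=-\int_0^\infty u^2e^{-u^2/2}\sin u\tau\,du,$$

which vanishes only at isolated values of $\tau$, and by the three-mode sum

$$Y_\alpha=\sum_{k,l\ge1}\frac{\cos(\phi_k+\phi_l-\phi_{k+l})}{[kl(k+l)]^{\alpha/2}}.\tag{6}$$

**Theorem 2 (fluctuations).** Suppose $\kappa\ne0$.

(a) For $\alpha\le2/3$, the variable $(\Lambda_N-\lambda)/\sqrt{\operatorname{Var}\Lambda_N}$ converges in law to a standard Gaussian. The variance is of order $1/N$ for $\alpha<2/3$, and of order $(\ln N)/N$ at $\alpha=2/3$.

(b) For $2/3<\alpha<1$,

$$(\eta/2)^{-3/2}(\Lambda_N-\lambda)\to\kappa Y_\alpha\quad\text{in mean square}.\tag{7}$$

The same holds, with limit $\kappa Y_1$, when $N\to\infty$ and $\alpha\to1$ in any manner. For $2/3<\alpha\le1$, $Y_\alpha$ is not Gaussian.

(c) If $\lambda\neq0$, then as $N\to\infty$ and $\alpha\to1$ in any manner,

$$R_\gamma\sim\frac{7\zeta(3)}{32}\,\frac{\kappa^2}{\lambda^2}\,\eta^3.\tag{8}$$

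Inserting $\eta$ from Eq. (2) gives the following regimes.

| Correlation exponent | Order of $\operatorname{Var}\Lambda_N$ | Limit law |
|---|---|---|
| $0\le\alpha<2/3$ | $N^{-1}$ | Gaussian |
| $\alpha=2/3$ | $N^{-1}\ln N$ | Gaussian |
| $2/3<\alpha<1$ | $N^{-3(1-\alpha)}$ | $Y_\alpha$ |
| $\alpha=1$ | $(\ln N)^{-3}$ | $Y_1$ |
| $\alpha>1$ | constant, of order $(\alpha-1)^3$ as $\alpha\downarrow1$ | Eq. (5) |

Near the transition, $\eta\sim(\alpha-1)/(1-N^{1-\alpha})$. The transition is therefore rounded over $|\alpha-1|\sim1/\ln N$, which accounts for its appearance as a crossover in simulations. On the boundary $\lambda=0$, part (a) gives $R_\gamma\to\pi/2-1$. This explains the size-independent value at the transition points noted in Ref. [4].

To describe the spectrum, let $E_1\le E_2\le\cdots$ be the positive energies of Eq. (1). On $[0,1]$ define $\ell(x)=\lambda$ for $\alpha\le1$, and $\ell(x)=\ln|t_1+WX(2\pi x)|$ for $\alpha>1$. Set $B_0=0$ and

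$$B_n=\max_{0\le x_1\le y_1\le\dots\le x_n\le y_n\le1}\ \sum_{i=1}^n\int_{x_i}^{y_i}[-\ell(x)]\,dx,\qquad b_n=B_n-B_{n-1}.\tag{9}$$

For $\alpha>1$, any fixed number of cells around $j=xN$ converges to a clean chain with hopping $t_1+WX(2\pi x)$. Its winding number is $1$ if $\ell(x)<0$ and $0$ if $\ell(x)>0$. We call a sample *mixed* if both cases occur on sets of positive length.

**Theorem 3 (domains and near-zero modes).** For every fixed $n$, $-N^{-1}\ln E_n\to b_n$ in probability.

(a) For $\alpha\le1$, $b_1=\max(-\lambda,0)$ and $b_n=0$ for $n\geq2$.

(b) For $\alpha>1$, $\sum_nb_n=\int_0^1\max(-\ell,0)\,dx$. Almost every sample is mixed, with $b_1>0$, on an open interval of $W$ containing its own $W_c$. If $|t_1|>1$, every sample with $\Lambda<0$ is mixed.

The region $|t_1|>1$, $\mathcal Q=1$ is the topological Anderson insulator. For $\alpha>1$, the spatial average of its local winding number lies strictly between $0$ and $1$ in each sample. Moreover, exponentially small levels are present on both sides of the jump in $\mathcal Q$.

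*Resonance expansion*—We now prove these statements. Below, $c$ and $C$ are positive constants whose values may change from line to line. For a cutoff $K>0$, write

$$\ln|y|=\mathrm{const}+g_K(y)+h_K(y),$$

$$g_K(y)=\int_0^K\frac{1-\cos uy}{u}\,du,\qquad h_K(y)=-\int_K^\infty\frac{\cos uy}{u}\,du.\tag{10}$$

Plancherel's theorem gives $\int h_K^2\,dy=\pi/K$ and $\int (g_K')^2dy=\pi K$.

For an integer vector $m=(m_k)$, put $|m|=\sum_k|m_k|$. By the Jacobi-Anger formula, the coefficient of $e^{im\cdot\phi}$ in $\ln|\tau+\varepsilon_N|$, for $m\ne0$, is

$$c_m=-\int_0^\infty\cos\Big(u\tau+\frac{\pi|m|}{2}\Big)\prod_kJ_{|m_k|}(a_ku)\,\frac{du}{u}.\tag{11}$$

The same integral over $[0,K]$, denoted $c_m^K$, is the coefficient for $g_K$. Averaging over $j$ keeps exactly the *resonant* vectors, those with $\sum_kkm_k\equiv0\pmod N$. Hence

$$\operatorname{Var}\Lambda_N=\sum_{m\ne0\ \mathrm{resonant}}c_m^2.\tag{12}$$

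Since $k<N/2$, no resonance has $|m|=1$ or $2$. This is the origin of the exponent $3$.

Define the correlator and its moments by

$$\rho_r=\sum_kp_k\cos k\theta_r,\qquad \mu_n=\frac1N\sum_{r=1}^N\rho_r^n.$$

Then $\mu_n$ is the probability that $n$ independent steps, equal to $\pm k$ with probability $p_k/2$ each, sum to $0$ modulo $N$. We have

$$\frac{\eta^2}{2}\le\mu_2=\frac12\sum_kp_k^2\le\frac\eta2,\qquad\mu_3\le\mu_2,\qquad\mu_2^2\le\mu_4,\qquad\mu_n\le\mu_4\ \ (n\ge4).\tag{13}$$

Set

$$w_m=\prod_k\frac{(a_k/2)^{|m_k|}}{|m_k|!},\qquad T_n=\sum_{|m|=n,\ \mathrm{resonant}}w_me^{im\cdot\phi}.$$

The $T_n$ are mutually orthogonal. Each $m$ arises from $n!/\prod_k|m_k|!$ step sequences, and a resonant three-step sequence contains no cancelling pair. Therefore

$$\|T_n\|^2\le\mu_n/n!,\qquad\|T_3\|^2\ge\mu_3/36.\tag{14}$$

**Lemma.** There are absolute constants $C,\eta_0$ such that, for $\eta\le\eta_0$, all $\tau$ and all $L\ge3$,

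$$\Big\|\Lambda_N-\lambda-\sum_{n=3}^LU^{(n)}(\tau)T_n\Big\|^2\le C\big(L^{-1/2}+\eta^{1/4}\big)\mu_4+C\mu_2^2+C_L\eta^2(\mu_3+\mu_4),\tag{15}$$

where $C_L$ depends only on $L$. In particular, $\|\Lambda_N-\lambda-\kappa T_3\|^2\le C\mu_4$.

*Proof.* Take $K=\eta^{-1/4}/2$. We treat $h_K$ first. The joint characteristic function of two sites at distance $r$ is

$$\chi_r(u,v)=\prod_kJ_0(z_k),\qquad z_k=a_k|u+ve^{ik\theta_r}|.\tag{16}$$

There is a $c>0$ with $|J_0(z)|\le(1+z^2)^{-c}$ for all real $z$. This follows from the expansions at $0$ and $\infty$, together with $|J_0|<1$ in between.

Let $s^2=u^2+v^2$. Then $z_k^2\le4\eta s^2$ and $\sum_kz_k^2=2(s^2+2uv\rho_r)$. If $|\rho_r|\le1/2$ or $v=0$, this sum is at least $s^2$. Concavity of $\ln(1+x)$ then gives

$$|\chi_r(u,v)|\le(1+4\eta s^2)^{-c/(4\eta)}.\tag{17}$$

The case $v=0$ shows that $\varepsilon_j$ has a uniformly bounded density, so $\|h_K(\tau+\varepsilon_j)\|^2\le C/K$. For $|\rho_r|\le1/2$, Eqs. (10) and (17) give

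$$|\langle h_K(\tau+\varepsilon_j)h_K(\tau+\varepsilon_{j+r})\rangle|\le K^{-2}\iint_{s>K}|\chi_r|\,du\,dv\le Ce^{-c/\sqrt\eta}.$$

The remaining distances $r$ form a fraction at most $16\mu_4$ of the total. The spatial average of $h_K$ therefore has mean square at most $C\mu_4/K+C\mu_2^2$.

Next consider $g_K$, for which $u\le K$ and so $a_ku\le1$. We use $|J_q(z)|\le(z/2)^q/q!$, and $0<J_0(z)\le e^{-z^2/4}$ on $[0,1]$. For $|m|=n$ these give

$$\Big|\prod_kJ_{|m_k|}(a_ku)\Big|\le w_mu^n\min\big\{1,\ e^{-(1-n\eta)u^2/2}\big\}.$$

There are two ranges of $n$.

- If $n\le4\eta^{-1/2}$, then $n\eta u^2\le1$ and $|c_m^K|\le Cw_m2^{n/2}\Gamma(n/2)$. By Eq. (14) and Stirling's formula, level $n$ contributes at most $Cn^{-3/2}\mu_n$ to the variance.
- If $n>4\eta^{-1/2}$, then $|c_m^K|\le w_mK^n$. Level $n$ contributes at most $K^{2n}\mu_n/n!\le(e/16)^n\mu_n$.

Together, the levels above $L$ contribute at most $CL^{-1/2}\mu_4$.

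For $3\le n\le L$ and $u\le K$, the Bessel series give

$$\prod_kJ_{|m_k|}(a_ku)=w_mu^ne^{-u^2/2}\big[1+O_L\big(\eta(u^2+u^4)\big)\big].$$

Comparing Eq. (11) with the derivatives of Eq. (4), we get $c_m^K=w_m[U^{(n)}(\tau)+O_L(\eta)]$. The errors yield the last term of Eq. (15).

Finally, $\prod_kJ_0(a_ku)=e^{-u^2/2}[1+O(\mu_2u^4)]$ for $u\le K$. The mean of $g_K(\tau+\varepsilon_j)$ thus differs from that of $g_K(\tau+Z)$ by $O(\mu_2)$, while $\langle h_K(\tau+Z)\rangle=O(e^{-K^2/2})$. This proves Eq. (15). The last claim follows from Eq. (13). ∎

For $\alpha\le1$ we have $\eta\to0$, and the Lemma gives $\|\Lambda_N-\lambda\|^2\le C\mu_2\le C\eta$. This proves Theorem 1(a).

*Critical fluctuations*—To prove Theorem 2 we estimate $T_3$ and $\mu_4$. Three-mode resonances have either $k+l=k'$ or $k+l+k'=N$. In the second case two of the indices exceed $N/4$. Thus

$$T_3=\Big(\frac\eta2\Big)^{3/2}\sum_{k+l\le M}\frac{\cos(\phi_k+\phi_l-\phi_{k+l})}{[kl(k+l)]^{\alpha/2}}+T_3',\qquad\|T_3'\|^2\le C\eta^2N^{1-2\alpha}.\tag{18}$$

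For $\alpha<1$ we have $\eta\asymp N^{\alpha-1}$ and $\sum_{k+l=q}[kl(k+l)]^{-\alpha}\asymp q^{1-3\alpha}$. Hence $\mu_3\asymp1/N$ for $\alpha<2/3$, and $\mu_3\asymp(\ln N)/N$ at $\alpha=2/3$.

For $\alpha>2/3$ the series (6) converges in mean square, uniformly on $\alpha\ge\alpha_0>2/3$. Collecting equal terms gives

$$\|Y_\alpha\|^2=\sum_{k,l\ge1}[kl(k+l)]^{-\alpha}-2^{-\alpha-1}\zeta(3\alpha).$$

The classical sum $\sum_{k,l}1/[kl(k+l)]=2\zeta(3)$ then yields $\|Y_1\|^2=7\zeta(3)/4$.

For $\mu_4$, split the sum defining $\rho_r$ at $k=1/\theta_r$ and sum the upper part by parts. For $0\le\beta<1$ and $\alpha\ge\beta$ this gives

$$|\rho_r|\le C_\beta\,\eta\,(N/r)^{1-\beta}\quad(1\le r\le N/2),\qquad 1\le C_\beta\,\eta N^{1-\beta}.$$

For fixed $\alpha<1$, take $\beta=\alpha$. Then $\mu_4$ is $O(1/N)$, $O((\ln N)/N)$ or $O(\eta^4)$, according as $\alpha$ is below, at or above $3/4$. For $\alpha\to1$, take $\beta=7/8$, which gives $\mu_4=O(\eta^4)$ uniformly.

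In both limits of part (b), therefore, $\mu_4$ and $\|T_3'\|^2$ are $o(\eta^3)$. The Lemma and Eq. (18) prove Eq. (7). If $\lambda\ne0$, then $(\eta/2)^{-3/2}(\gamma-|\lambda|)$ converges in probability to $\operatorname{sgn}(\lambda)\kappa Y_1$ in the limit of part (c). It is dominated by the modulus of the left side of Eq. (7), so it also converges in mean square. This gives Eq. (8).

To see that $Y_\alpha$ is not Gaussian, let $A$ be the event that $|\phi_k|\le\pi/3$ (mod $2\pi$) for all $k\le L$. It has probability $3^{-L}$. Terms with $k+l>L$ have zero mean on $A$, and those with $k=l$ contribute $O(1)$. So

$$\langle Y_\alpha\,|\,A\rangle=\Big(\frac{3\sqrt3}{2\pi}\Big)^3\sum_{k+l\le L}[kl(k+l)]^{-\alpha/2}+O(1).$$

For a centered Gaussian, Jensen's inequality applied to $e^{sY_\alpha}$ would give

$$\langle Y_\alpha\,|\,A\rangle\le\|Y_\alpha\|\sqrt{2L\ln3}.$$

For $\alpha<1$ the left side grows as $L^{2-3\alpha/2}\gg\sqrt L$. At $\alpha=1$ the double sum is asymptotic to $2\pi\sqrt L$. The left side then exceeds $3.5\sqrt L$ for large $L$, whereas the right side is below $2.2\sqrt L$. Both cases are contradictions.

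It remains to prove part (a). For $\alpha\le2/3$, the estimates above and Eq. (13) give $\mu_4=O(\mu_3)$ and $\mu_2^{3/2}=o(\mu_3)$. The right side of Eq. (15) is then at most $[CL^{-1/2}+o(1)]\mu_3$. Taking $L$ large and using Eq. (14), we obtain $\operatorname{Var}\Lambda_N\asymp\mu_3$.

It now suffices to show that $\mu_3^{-1/2}\sum_{n=3}^LU^{(n)}T_n$ is asymptotically Gaussian for each fixed $L$. Following the strategy of Ref. [14], we use two known results.

- *Invariance principle* [15]. Consider multilinear polynomials of bounded degree and variance in independent copies of a fixed bounded orthonormal family. If the largest influence tends to zero, their limit laws are unchanged when the variables are replaced by standard Gaussians. The influence of a copy is the sum of the squared coefficients of the terms containing it.
- *Fourth-moment theorem* [16]. Multiple Wiener integrals of fixed orders, with convergent covariances and vanishing contraction norms, converge jointly to a Gaussian vector.

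Resonant step sequences with a repeated mode have total probability $O(\eta\mu_2)=o(\mu_3)$, so such terms can be dropped from $T_n$. What remains is multilinear in the pairs $(\sqrt2\cos\phi_k,\sqrt2\sin\phi_k)$. Each influence is $O(\eta\mu_2)$ as well, since two or more steps hit a given residue with probability at most $\mu_2$.

We may therefore replace $e^{i\phi_k}$ by standard complex Gaussians. Up to the same negligible terms, $T_n$ becomes $(N\,n!)^{-1}\sum_j\mathrm{He}_n(G_j)$, where $G$ is Gaussian with correlator $\rho$.

Let $\mathsf A$ and $\mathsf B$ be the circulant matrices with entries $|\rho_{i-j}|$ and $\rho_{i-j}^2$. For $n\ge3$, every squared contraction norm is at most

$$N^{-4}\operatorname{tr}(\mathsf{ABAB})\le N^{-4}\|\mathsf B\|_{\rm op}^2\|\mathsf A\|_{\rm HS}^2=\mu_2^3=o(\mu_3^2).$$

The fourth-moment theorem, applied along subsequences on which the normalized variances converge, completes the proof of Theorem 2. ∎

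*The non-self-averaging phase*—We now prove Theorem 1(b). Let $X_N(\theta)$ be the sum in Eq. (2) with $\theta_j$ replaced by $\theta$. The first three Bessel factors make the characteristic functions of $X_N(\theta)$ and $X(\theta)$ uniformly integrable. Their densities are thus uniformly bounded, and so are the fourth moments of the logarithms.

Since $X_N(\theta)\to X(\theta)$ in mean square, also $\ln|\tau+X_N(\theta)|\to\ln|\tau+X(\theta)|$ in mean square. The convergence is uniform in $\theta$ by stationarity. The limit is mean-square continuous in $\theta$, so its Riemann sums converge, and $\Lambda_N\to\Lambda$. Equations (11) and (12) hold for $\Lambda$, with the limiting amplitudes $a_k$, finitely supported $m$, and the resonance condition $\sum_k km_k=0$.

Suppose that $\Lambda$ were constant, so that all resonant $c_m$ with $m\ne0$ vanish. Take any finitely supported $m'$, and let $P=\sum_kkm'_k$. For large $q$, add entries $+1,+1,-1$ at the modes $q$, $q+1$, $2q+1+P$. The resulting vector is resonant.

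Divide its coefficient (11) by the three factors $a_k/2$ and let $q\to\infty$. We have $2J_1(au)/a\to u$ and $|2J_1(au)/a|\le u$. Eight fixed $J_0$ factors supply an integrable bound, so

$$\int_0^\infty u^2\cos\Big(u\tau+\frac{\pi(|m'|+3)}{2}\Big)\prod_kJ_{|m'_k|}(a_ku)\,du=0\quad\text{for every }m'.\tag{19}$$

Define the smooth function $U_L(y)=\langle\ln|y+\sum_{k>L}a_k\cos\phi_k|\rangle$. For $m'$ supported in $[1,L]$, the integrals (19) are, up to sign, the Fourier coefficients of $U_L'''(\tau+\sum_{k\le L}a_k\cos\phi_k)$. Hence $U_L$ is a polynomial of degree at most two on $[\tau-a_1,\tau+a_1]$, for every $L\ge1$.

But $U_L(y)\to\ln|y|$ locally in $L^1$, because the tail of the series tends to zero. Then $\ln|y|$ would be such a polynomial on this interval, which is false. So $\Lambda$ is not constant.

Next we exclude gaps in its support. Let $\Lambda^\delta$ be obtained by shifting one phase by $\delta>0$, and split the logarithm as in Eq. (10). The bounded density of $X$ shows that the $g_K$ part changes by at most $C\delta^2K$ in mean square.

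The mean square of the $h_K$ part is the average over $\theta$ of

$$\langle h_K(\tau+X(0))\,h_K(\tau+X(\theta))\rangle.$$

This quantity is bounded by $C/K$. For irrational $\theta/\pi$ it is $O_\theta(K^{-2})$, since five factors in Eq. (16) make the joint characteristic function integrable. By dominated convergence its average is $o(1/K)$. Choosing $K=\epsilon/\delta$, with $\epsilon$ arbitrarily small, gives

$$\|\Lambda^\delta-\Lambda\|^2=o(\delta).$$

If the law of $\Lambda$ had a gap with mass on both sides, a shift by $\delta$ would move $\Lambda$ across the gap with probability $o(\delta)$. Dividing any shift into many equal steps shows that this probability is zero. The indicator of one side would then be invariant under shifts of every phase, and hence constant, a contradiction.

The support is therefore an interval of positive length. It follows that $|\Lambda|$ is not constant, and $R_\gamma\to\operatorname{Var}|\Lambda|/\langle|\Lambda|\rangle^2>0$. ∎

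*Near-zero modes*—To prove Theorem 3, put $d_j=t_1+W\varepsilon_j$. The characteristic polynomial of a weighted path is its matching polynomial. A matching with $N-n$ bonds leaves the sites $A_{i_1},B_{j_1},\dots,A_{i_n},B_{j_n}$ uncovered, and uses inter-cell bonds between each $A_{i_l}$ and $B_{j_l}$. Dividing by $\prod_jd_j^2$ gives

$$\sum_{q_1<\dots<q_n}(E_{q_1}\cdots E_{q_n})^{-2}=\sum_{i_1\le j_1<\dots<i_n\le j_n}\ \prod_{l=1}^n\prod_{j=i_l}^{j_l}d_j^{-2}.\tag{20}$$

Each side has at most $N^{2n}$ terms, all positive. Comparing the largest terms yields

$$\Big|\ln(E_1\cdots E_n)+\max\sum_{l=1}^n\sum_{j=i_l}^{j_l}(-\ln|d_j|)\Big|\le n\ln N.\tag{21}$$

We claim that $V_N(x)=N^{-1}\sum_{j\le xN}\ln|d_j|$ converges to $\int_0^x\ell$, uniformly in $x$ and in probability. For $\alpha>1$, pointwise convergence follows from the Riemann-sum argument above.

For $\alpha\le1$, Eq. (16) shows that $(\varepsilon_j,\varepsilon_{j+r})$ tends to a pair of independent standard Gaussians whenever $\rho_r\to0$. The fourth moments of $\ln|d_j|$ are bounded, so the corresponding covariance tends to zero. Since $\mu_2\to0$, this covers all but a vanishing fraction of distances, and $V_N(x)\to\lambda x$ in mean square.

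In both cases the Cauchy-Schwarz bound

$$|V_N(x)-V_N(y)|^2\le\Big(|x-y|+\frac1N\Big)\frac1N\sum_j\ln^2|d_j|$$

makes the convergence uniform. Equation (21) now gives $-N^{-1}\ln(E_1\cdots E_n)\to B_n$, and so $-N^{-1}\ln E_n\to b_n$. Part (a) follows because $\ell$ is constant.

For part (b), the open set $\{\ell<0\}$ is a countable union of intervals. Thus $B_n$ increases to $\int\max(-\ell,0)$, which is the sum rule. On a fixed ray, the sample is mixed exactly when

$$\frac{1}{\max|\tau+X|}<W<\frac{1}{\min|\tau+X|},$$

and then $b_1>0$. The number $1/W_c$ is the geometric mean of the nonconstant continuous function $|\tau+X|$. So $W_c$ lies strictly inside this interval.

Finally, $X$ has zero spatial mean and therefore vanishes somewhere. If $|t_1|>1$, then $\ell>0$ near that point, while $\Lambda<0$ forces $\ell<0$ elsewhere. ∎

*Conclusion*—The SSH chain with power-law correlated hopping has two distinct thresholds. Gaussian statistics end at $\alpha=2/3$, and self-averaging ends at $\alpha=1$. A non-Gaussian histogram therefore does not by itself demonstrate a loss of self-averaging. Above $\alpha=1$ the phase boundary is random at every finite $\alpha$, and $\mathcal Q$ records the sign of a spatial average over coexisting domains.

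Theorems 1 and 3 hold for all couplings. On the isolated rays where $\kappa=0$, the Lemma bounds the fluctuations from above, but we have not determined their limit law. The coexisting domains and the level exponents $b_n$ could be tested in site-resolved realizations of the chain such as that of Ref. [3].
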